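\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Ass}[equation]{Assumption}
\numberwithin{equation}{section}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Fr}{\mathfrak{r}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rep}{rep}
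\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Quotient stacks with arbitrary coefficients]{Subcategories of perfect complexes on finite quotient stacks with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on an algebra $A$ of finite type over $\ZZ$ or over a field. We show that the category of perfect complexes on $[\Spec(A)/G]$ and that of the ring $H^{\ev}(G,A)$ have the same lattice of thick submodules after tensoring with an arbitrary linear stable category. The same holds for localising and colocalising submodules, and for finite group schemes over an algebraically closed field. The proof rests on one property of the diagonal. It also shows that stratification of a braided finite tensor category follows from the classification of the thick ideals of its Deligne square.
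\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite group acting on a commutative ring $A$, and let
\[
\KKK_{A,G}=\Perf([\Spec(A)/G]),\qquad \TTT_{A,G}=\Ind(\KKK_{A,G}).
\]
The tensor ideals of these categories are expected to be governed by the ring $H^*(G,A)$. For a field with trivial action this was proved for thick ideals by Benson--Carlson--Rickard \cite{BCR} and for localising ideals by Benson--Iyengar--Krause \cite{BIK:Groups}. Lau \cite{Lau} proved it for thick ideals and all $A$, by identifying the Balmer spectrum of $\KKK_{A,G}$ with $\Spec^hH^*(G,A)$.

These theorems say that a category of representations and a commutative ring have the same lattice of ideals. One can ask whether this agreement persists when both are tensored with a further category $\LLL$, for example the derived category of a noncommutative ring, of a stack, or of a quantum group. This is not a formal consequence, since the subcategories of a tensor product are not determined by those of the factors. We prove that it persists for every $\LLL$.

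\subsection*{The main result}
Throughout, $S$ is a regular noetherian ring of finite Krull dimension, such as $\ZZ$ or a field. An \emph{$S$-category} is a compactly generated $S$-linear stable $\infty$-category, and $\otimes$ denotes the tensor product of $S$-categories over $D(S)$. If $\TTT$ is a monoidal $S$-category, a \emph{submodule} of $\TTT\otimes\LLL$ is a thick subcategory which is stable under tensoring with the compact objects of $\TTT$. Graded rings are viewed as dg rings with zero differential.

\begin{Thm}\label{Th:main}
Let $A$ be a commutative $S$-algebra of finite type with an $S$-linear action of a finite group $G$, and let $R=H^{\ev}(G,A)$. For every $S$-category $\LLL$ there are inclusion preserving bijections between
\begin{enumerate}
\item the thick submodules of $(\TTT_{A,G}\otimes\LLL)^c$ and the thick subcategories of $(D(R)\otimes\LLL)^c$;
\item the localising submodules of $\TTT_{A,G}\otimes\LLL$ and the localising subcategories of $D(R)\otimes\LLL$;
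\item the colocalising submodules of $\TTT_{A,G}\otimes\LLL$ and the colocalising subcategories of $D(R)\otimes\LLL$.
\end{enumerate}
\end{Thm}

The ring $A$ may be singular. The category $\LLL$ need not be monoidal and is subject to no finiteness condition. For $\LLL=D(S)$, part (1) is Lau's classification for algebras of finite type, while (2) and (3) say that $\TTT_{A,G}$ is stratified and costratified by $R$. For $\LLL=D(\Lambda)$ with an arbitrary $S$-algebra $\Lambda$, the second category is $D(R\otimes^L_S\Lambda)$, which involves the group only through $R$.

The theorem has the following consequences.

\begin{Cor}\label{Co:Spc}
If $\LLL$ is symmetric monoidal and its compact objects are its dualisable objects, there is a homeomorphism
\[
\Spc((\TTT_{A,G}\otimes\LLL)^c)\cong\Spc((D(R)\otimes\LLL)^c).
\]
\end{Cor}

\begin{Cor}\label{Co:points}
For $\Fp\in\Spec^h(R)$ let $\kappa(\Fp)$ be the graded residue field. The localising submodules of $\TTT_{A,G}\otimes\LLL$ correspond bijectively to arbitrary families $(\NNN_\Fp)_{\Fp\in\Spec^h(R)}$ of localising subcategories $\NNN_\Fp\subseteq D(\kappa(\Fp))\otimes\LLL$.
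\end{Cor}

\subsection*{Finite tensor categories}
Let $\CCC$ be a braided finite tensor category over an algebraically closed field $k$. Assume that it has finitely generated cohomology: $H^*(\CCC)=\Ext^*(\One,\One)$ is a finitely generated algebra, and each $\Ext^*(X,X)$ is a finite module over it. Let $V(X)\subseteq\Spec^hH^*(\CCC)$ be the support of this module. We say that \emph{support classifies thick ideals} for $\CCC$ if, for $X,Y\in D^b(\CCC)$, the inclusion $V(X)\subseteq V(Y)$ implies that $X$ lies in the thick ideal generated by $Y$.

\begin{Thm}\label{Th:finite}
Assume that support classifies thick ideals for $\CCC\boxtimes\CCC$. Then Theorem \ref{Th:main} and Corollary \ref{Co:points} hold for $S=k$ with $\Ind D^b(\CCC)$ in place of $\TTT_{A,G}$ and with $R=H^{\ev}(\CCC)$. In particular $\Ind D^b(\CCC)$ is stratified and costratified by its cohomology. The assumption is satisfied when $\CCC=\rep(G)$ for a finite group scheme $G$.
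\end{Thm}

For general $\CCC$ the assumption is a case of the conjecture of Nakano--Vashaw--Yakimov \cite{NVY}, which we do not prove. Theorem \ref{Th:finite} shows that for braided categories with finitely generated cohomology this conjecture about finite objects implies its counterparts for infinite objects.

\subsection*{Related literature}
The case $\LLL=D(S)$ with trivial action is well studied. For finite group schemes over a field see \cite{FP,BIKP:Strat}, and for noetherian coefficient rings see \cite{Barthel,BIKP:Fibre,BBIKP}. Perfect complexes on finite flat groupoids are treated in \cite{Lau2}. For elementary abelian groups, a passage to dg modules over a polynomial ring by Koszul duality appears in \cite{ABIM,CI,BIK:Groups}. Corollary \ref{Co:points} is modelled on a result of Antieau--Stevenson \cite{AS} on representations of small categories over commutative noetherian rings. The language of kernels is that of Fourier--Mukai theory; see \cite{BFN}.

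The proof of Theorem \ref{Th:main} uses only one classification theorem for group representations, that of \cite{BCR}. In particular it deduces the main theorem of \cite{BIK:Groups} for $G$ from the theorem of \cite{BCR} for $G\times G$. The reduction to stabilisers follows the fibrewise method of \cite{Lau} and relies on the base change theorem for group cohomology proved there.

\subsection*{Strategy}
Let $\TTT=\TTT_{A,G}$ and choose a graded polynomial ring $P$ over $S$ with a surjection $P\to R$. The unit of $\TTT$ can be made into a $P$-module, which gives functors
\[
\Psi:D(P)\to\TTT,\qquad \Phi:\TTT\to D(P).
\]
We do not ask them to be monoidal. Each of the two compositions is given by a kernel. If a kernel generates the same ideal as the kernel of the identity functor, the associated functor acts trivially on submodules, and it continues to do so after tensoring with any $\LLL$. For $\Phi\Psi$ the necessary statement is commutative algebra. For $\Psi\Phi$ it asks that one Koszul object of $\TTT\otimes\TTT$ lie in the ideal generated by the diagonal. We call this the \emph{diagonal condition}. It can be tested at geometric points, where both objects are compact and \cite{BCR} applies.

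\subsection*{Structure of the article}
Section \ref{Se:kernels} contains generalities on kernels. In section \ref{Se:corr} we formulate the diagonal condition and derive the correspondence from it. The condition is verified over a field in section \ref{Se:field} and for quotient stacks in section \ref{Se:stack}. The results stated above are deduced in section \ref{Se:conclusion}, and section \ref{Se:stable} treats the stable category.

\subsection*{Notation}
Functors between $S$-categories are $S$-linear and preserve colimits, unless they are introduced as right adjoints. For a functor $F$ we write $F$ also for $F\otimes\id_\LLL$, and $F^r$ for the right adjoint of the latter. The category $\TTT\otimes\LLL$ is compactly generated by the objects $X\boxtimes L$ with $X$ and $L$ compact, and the mapping complexes between such objects are the tensor products over $S$ of those in the factors; see \cite{BFN} and \cite[\S4.8]{Lurie}. Tensor products of objects of derived categories are derived.

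\section{Kernels and submodules}\label{Se:kernels}

Let $\TTT$ be a braided monoidal $S$-category whose compact objects are its dualisable objects. We write $\KKK=\TTT^c$ and $\Gamma=\RHom(\One,-):\TTT\to D(S)$. An object $E\in\TTT\otimes\TTT$ defines a functor
\[
F_E:\TTT\to\TTT,\qquad F_E(M)=(\id\otimes\Gamma)(E\otimes(\One\boxtimes M)).
\]
The assignment $E\mapsto F_E$ preserves colimits, and for $X,Y\in\KKK$ we have
\begin{equation}\label{Eq:twist}
F_{(X\boxtimes Y)\otimes E}(M)\cong X\otimes F_E(Y\otimes M).
\end{equation}
We denote by $\langle E\rangle$ the localising ideal of $\TTT\otimes\TTT$ generated by $E$.

\begin{Lemma}\label{Le:transfer}
Let $E'\in\langle E\rangle$ and $M\in\TTT\otimes\LLL$. Then $F_{E'}(M)$ lies in the localising submodule generated by the objects $F_E(Y\otimes M)$ with $Y\in\KKK$. Similarly, $F^r_{E'}(M)$ lies in the colocalising submodule generated by the objects $F^r_E(Y\otimes M)$.
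\end{Lemma}

\begin{proof}
Let $\MMM$ be the first submodule. The objects $E''$ such that $F_{E''}(Y\otimes M)\in\MMM$ for all $Y\in\KKK$ form a localising subcategory containing $E$. It is an ideal by \eqref{Eq:twist}, so it contains $E'$. The second assertion is proved in the same way, using that $E''\mapsto F^r_{E''}$ turns colimits into limits and that the right adjoint of $X\otimes-$ is $X^\vee\otimes-$.
\end{proof}

\subsection*{The diagonal}
The tensor product is a monoidal functor $m:\TTT\otimes\TTT\to\TTT$ which preserves compact objects. Its right adjoint $m_*$ therefore preserves colimits and satisfies the projection formula $E\otimes m_*M\cong m_*(m(E)\otimes M)$. The \emph{diagonal} of $\TTT$ is
\[
\delta=m_*\One.
\]

\begin{Lemma}\label{Le:delta}
We have $F_\delta\cong\id$, and $m_*M\in\langle\delta\rangle$ for every $M\in\TTT$.
\end{Lemma}

\begin{proof}
The projection formula gives $F_\delta\cong(\id\otimes\Gamma)\circ m_*$. This is right adjoint to $M\mapsto m(M\boxtimes\One)$, which is the identity. By the triangle identity, $m_*M$ is a retract of $m_*mm_*M\cong m_*M\otimes\delta$.
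\end{proof}

\section{The correspondence}\label{Se:corr}

We keep the notation of section \ref{Se:kernels} and impose a finiteness condition.

\begin{Ass}\label{As:finite}
The ring $R=H^{\ev}\Gamma(\One)$ is an $S$-algebra of finite type, and $H^*\Gamma(X)$ is a finite $R$-module for each $X\in\KKK$.
\end{Ass}

Choose homogeneous generators $\zeta_1,\dots,\zeta_n$ of the $S$-algebra $R$. Let $P=S[x_1,\dots,x_n]$ with $|x_i|=|\zeta_i|$, and write $R=P/I$. Let $P^e=P\otimes_SP$, with variables $x_i$ and $x_i'$. As a $P^e$-module, $P$ is equivalent to the Koszul complex on the elements $x_i-x_i'$.

\subsection*{Modules over graded rings}
We use the following form of the theorem of Hopkins and Neeman, \cite[Thm.~8.1]{BIK:Strat}.

\begin{Thm}\label{Th:Neeman}
Let $Z$ be a commutative noetherian graded ring concentrated in even degrees. Support gives a bijection between the localising subcategories of $D(Z)$ and the subsets of $\Spec^h(Z)$.
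\end{Thm}

Here the graded residue field $\kappa(\Fp)$ has support $\{\Fp\}$, and a dg module with finitely generated cohomology has the usual support of its cohomology.

Let $f_1,\dots,f_r$ be homogeneous generators of $I$, and let
\[
C=\bigotimes_j\,[P\to P[1/f_j]]
\]
be the stable Koszul complex. It generates the same localising subcategory of $D(P)$ as the ordinary Koszul complex on the $f_j$. An object $N\in D(P)\otimes\LLL$ is called \emph{$I$-torsion} if it is killed by all functors $P[1/f_j]\otimes_P-$, and \emph{$I$-complete} if it is killed by their right adjoints. In the first case $C\otimes_PN\cong N$, and in the second case $(C\otimes_P-)^r(N)\cong N$.

\subsection*{Two functors}
The algebra $\Gamma(\One)$ is an $\mathbb E_2$-algebra over $S$, so the multiplication $\Gamma(\One)^{\otimes n}\to\Gamma(\One)$ is a map of associative algebras. Since $S[x_i]$ is a free associative algebra, there is a map of associative $S$-algebras
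\[
P=S[x_1]\otimes_S\dots\otimes_SS[x_n]\to\Gamma(\One),\qquad x_i\mapsto\zeta_i.
\]
We fix such a map. It makes $\One$ into a $P$-module in $\TTT$, which we denote by $W$. We define
\begin{align*}
\Psi&:D(P)\to\TTT, & \Psi(N)&=W\otimes_PN,\\
\Phi&:\TTT\to D(P), & \Phi(M)&=\Gamma(W\otimes M).
\end{align*}
For $X\in\KKK$ let
\[
Q=(W\boxtimes W)\otimes_{P^e}P\in\TTT\otimes\TTT,\qquad B_X=\Gamma(W\otimes X\otimes W)\in D(P^e).
\]
Since $\Gamma$ is $S$-linear and preserves colimits, we have
\begin{equation}\label{Eq:comp}
\Psi\Phi\cong F_Q,\qquad \Phi(X\otimes\Psi(N))\cong B_X\otimes_PN.
\end{equation}
Let $d_i=\zeta_i\boxtimes1-1\boxtimes\zeta_i$, a graded endomorphism of the unit of $\TTT\otimes\TTT$. It is the action of $x_i-x_i'$ on the object underlying $W\boxtimes W$.

\begin{Lemma}\label{Le:Q}
The object $Q$ is compact, each $d_i$ acts nilpotently on it, and $\delta\in\langle Q\rangle$.
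\end{Lemma}

\begin{proof}
The object $Q$ is compact because $P$ is perfect over $P^e$. The element $x_i-x_i'$ acts invertibly on $\One[1/d_i]\otimes(W\boxtimes W)$, so tensoring this module with the Koszul complex $P$ gives zero. Thus $Q[1/d_i]=0$, and by compactness a power of $d_i$ vanishes on $Q$.

Let $C'$ be the stable Koszul complex over $P^e$ on the elements $x_i-x_i'$. Since $m(d_i)=0$, the projection formula gives $\delta[1/d_i]=0$ for all $i$. Hence
\[
\delta\cong\delta\otimes\bigl((W\boxtimes W)\otimes_{P^e}C'\bigr).
\]
This lies in $\langle Q\rangle$ because $C'$ lies in the localising subcategory of $D(P^e)$ generated by $P$.
\end{proof}

\begin{Lemma}\label{Le:B}
View $C$ as a $P^e$-module by the multiplication $P^e\to P$. The objects $B_X$ for $X\in\KKK$ generate the same localising subcategory of $D(P^e)$ as $C$.
\end{Lemma}

\begin{proof}
Let $V\subseteq\Spec^h(P^e)$ be the closed subset defined by the surjection $P^e\to P\to R$. The cohomology of $B_X$ is $H^*\Gamma(X)$, on which both $x_i$ and $x_i'$ act by $\zeta_i$. It is a finite $R$-module, and it is faithful when $X=\One$. So the union of the supports of the $B_X$ is $V$. The Koszul complex of $P$ on $f_1,\dots,f_r$ also has finitely generated cohomology with support $V$. Now apply Theorem \ref{Th:Neeman}.
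\end{proof}

\subsection*{The diagonal condition}

\begin{Defn}
We say that $\TTT$ satisfies the \emph{diagonal condition}, for the given choice of $W$, if $Q\in\langle\delta\rangle$.
\end{Defn}

\begin{Thm}\label{Th:corr}
Assume that $\TTT$ satisfies Assumption \ref{As:finite} and the diagonal condition. For every $S$-category $\LLL$ there are inclusion preserving bijections between
\begin{enumerate}
\item the thick submodules of $(\TTT\otimes\LLL)^c$ and the thick subcategories of compact $I$-torsion objects of $D(P)\otimes\LLL$;
\item the localising submodules of $\TTT\otimes\LLL$ and the localising subcategories of $I$-torsion objects of $D(P)\otimes\LLL$;
\item the colocalising submodules of $\TTT\otimes\LLL$ and the colocalising subcategories of $I$-complete objects of $D(P)\otimes\LLL$.
\end{enumerate}
In (1) and (2), a submodule $\MMM$ is sent to the subcategory generated by $\Phi(\MMM)$, and a subcategory $\NNN$ is sent to the submodule generated by $\Psi(\NNN)$.
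\end{Thm}

\begin{proof}
Each $f_j$ acts by zero on the object underlying $W$, so $W[1/f_j]=0$. It follows that $\Phi$ takes values in $I$-torsion objects. It also follows that $\Psi\circ(P[1/f_j]\otimes_P-)=0$, so $\Psi^r$ takes values in $I$-complete objects.

We begin with (2). Denote the two maps by $\MMM\mapsto\alpha(\MMM)$ and $\NNN\mapsto\beta(\NNN)$. Since $\Psi$ preserves colimits, $\beta\alpha(\MMM)$ is the localising submodule generated by $\Psi\Phi(\MMM)=F_Q(\MMM)$. Lemma \ref{Le:Q} and the diagonal condition give $\langle Q\rangle=\langle\delta\rangle$. Since $F_\delta=\id$, Lemma \ref{Le:transfer}, applied in both directions, shows that $\beta\alpha(\MMM)=\MMM$.

As a localising subcategory, $\beta(\NNN)$ is generated by the objects $X\otimes\Psi(N)$ with $X\in\KKK$ and $N\in\NNN$. By \eqref{Eq:comp}, $\alpha\beta(\NNN)$ is generated by the objects $B_X\otimes_PN$. By Lemma \ref{Le:B} it is also generated by the objects $C\otimes_PN\cong N$. So $\alpha\beta(\NNN)=\NNN$.

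For (3), let $\alpha(\MMM)$ be the colocalising subcategory generated by $\Psi^r(\MMM)$, and let $\beta(\NNN)$ be the colocalising submodule generated by $\Phi^r(\NNN)$. Then $\beta\alpha(\MMM)$ is generated by $\Phi^r\Psi^r(\MMM)=F_Q^r(\MMM)$, so it equals $\MMM$ by Lemma \ref{Le:transfer}. The functors $X\otimes-$ for $X\in\KKK$ preserve limits. Hence $\alpha\beta(\NNN)$ is generated by the objects
\[
\Psi^r(X^\vee\otimes\Phi^r(N))\cong(B_X\otimes_P-)^r(N).
\]
By Lemma \ref{Le:B} it is also generated by the objects $(C\otimes_P-)^r(N)\cong N$. So $\alpha\beta(\NNN)=\NNN$.

For (1), recall that thick subcategories of compact objects correspond bijectively to localising subcategories generated by compact objects \cite[Lemma~2.2]{Neeman}. So it suffices to show that $\Psi$ and $\Phi$ preserve compact objects. We have $\Psi(P\boxtimes L)=\One\boxtimes L$ and $\Phi(X\boxtimes L)=\Phi(X)\boxtimes L$. For $X\in\KKK$ the dg module $\Phi(X)$ has finitely generated cohomology. It is perfect because $P$ is noetherian of finite global dimension.
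\end{proof}

\section{The diagonal condition: the field case}\label{Se:field}

Let $\CCC$ be a braided finite tensor category with finitely generated cohomology over an algebraically closed field $k$. Let $H=H^*(\CCC)$ and $\TTT=\Ind D^b(\CCC)$.

The simple objects of $\CCC\boxtimes\CCC$ are the external products of simple objects. Together with the K\"unneth formula this gives $\TTT\otimes\TTT=\Ind D^b(\CCC\boxtimes\CCC)$ and $H^*(\CCC\boxtimes\CCC)=H\otimes_kH$. The exact functor $m:\CCC\boxtimes\CCC\to\CCC$ preserves projective objects, so its right adjoint is exact. Hence $\delta$ is an object of $\CCC\boxtimes\CCC$; in particular it is compact. For $\CCC=\rep(G)$ it is the module coinduced from the trivial module of the diagonal subgroup of $G\times G$.

\begin{Prop}\label{Pr:field}
Assume that support classifies thick ideals for $\CCC\boxtimes\CCC$. Let $\zeta_1,\dots,\zeta_n\in H^{\ev}$ be homogeneous elements such that the resulting morphism $\Spec H^{\ev}\to\Spec k[x_1,\dots,x_n]$ is universally injective. If the elements $d_i=\zeta_i\otimes1-1\otimes\zeta_i$ act nilpotently on $Y\in D^b(\CCC\boxtimes\CCC)$, then $Y$ lies in the thick ideal generated by $\delta$.
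\end{Prop}

\begin{proof}
We have to show that $V(Y)\subseteq V(\delta)$. A prime $\Fp\in V(Y)$ contains all $d_i$. By universal injectivity, the kernel of $H^{\ev}\otimes_{k[x_1,\dots,x_n]}H^{\ev}\to H^{\ev}$ consists of nilpotent elements. So $\Fp$ contains $h\otimes1-1\otimes h$ for every $h$ of even degree. If $h$ has odd degree, then $2h^2=0$ and
\[
(h\otimes1-1\otimes h)^2=h^2\otimes1-1\otimes h^2\in\Fp.
\]
Therefore $\Fp$ contains the kernel of the multiplication $H\otimes_kH\to H$, and so $H_\Fp\ne0$. By adjunction $H=\Ext^*(\One,\delta)$, which is a module over $\Ext^*(\delta,\delta)$. Hence $\Fp\in V(\delta)$.
\end{proof}

\begin{Lemma}\label{Le:groups}
For a finite group scheme $G$ over $k$, the category $\rep(G)$ has finitely generated cohomology, and support classifies thick ideals.
\end{Lemma}

\begin{proof}
Finite generation is the main theorem of \cite{FS}. Let $V(X)\subseteq V(Y)$ for $X,Y\in D^b(\rep G)$. If $Y=0$ then $X=0$. Otherwise the tensor product of $Y$ with a nonzero projective module is a nonzero sum of shifts of projective modules, so the thick ideal generated by $Y$ contains all projective modules. Hence we may pass to the stable category. There the assertion is \cite[Thm.~3.4]{BCR} for finite groups, and \cite[Thm.~10.3]{BIKP:Strat} in general; see also \cite{FP}.
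\end{proof}

\section{The diagonal condition: quotient stacks}\label{Se:stack}

Let $A$ and $G$ be as in Theorem \ref{Th:main}, and let $\TTT=\TTT_{A,G}$. The category $\KKK=\TTT^c$ consists of the $A$-perfect objects in $D(A)^{hG}$, the derived category of the skew group ring $AG$, and $\Gamma(X)=R\Gamma(G,X)$ for $X\in\KKK$; see \cite[\S\S3--4]{Lau}. The ring $A^G$ is of finite type over $S$, the ring $A$ is finite over $A^G$, and Assumption \ref{As:finite} holds; see \cite[Lemma~3.13, Prop.~3.15, Lemma~6.3]{Lau}. We use the notation of section \ref{Se:corr}.

\subsection*{Geometric points}
We use the following form of Galois theory. Let a finite group $H$ act on a finite product of fields $B$, transitively on the factors. Then $\kappa=B^H$ is a field. For a homomorphism $z:B\to\Omega$ to an algebraically closed field, with orbit $Hz$, there is an equivariant isomorphism
\begin{equation}\label{Eq:Galois}
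B\otimes_\kappa\Omega\cong\Map(Hz,\Omega).
\end{equation}

Let $a:A\to\Omega$ be a homomorphism to an algebraically closed field, and let $G_a=\{g\in G\mid a\circ g=a\}$. Base change defines a symmetric monoidal functor $a^*:\TTT\to D(\Omega G_a)$.

\begin{Lemma}\label{Le:radicial}
The morphism $\Spec H^{\ev}(G_a,\Omega)\to\Spec(P\otimes_S\Omega)$ induced by $a^*$ is universally injective.
\end{Lemma}

\begin{proof}
Let $\Fq=A^G\cap\ker(a)$. The ring $A(\Fq)=(A\otimes_{A^G}k(\Fq))_{\red}$ is a finite product of fields which are permuted transitively by $G$, and $a$ factors over it; see \cite[\S5]{Lau}. Let $\kappa=A(\Fq)^G$. Lau's base change theorem \cite[Thm.~8.26]{Lau}, applied to $A\to A(\Fq)$, says that
\[
R\otimes_{A^G}\kappa\to H^{\ev}(G,A(\Fq))
\]
induces a universal homeomorphism on spectra. We extend scalars along $\kappa\to\Omega$. By \eqref{Eq:Galois} and Shapiro's lemma the target becomes $H^{\ev}(G_a,\Omega)$. The source becomes $R\otimes_{A^G}\Omega$, which is a quotient of $P\otimes_S\Omega$.
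\end{proof}

\subsection*{Generation of the unit}
Let $G^2=G\times G$ and $\DDD=D(A\otimes^L_SA)^{hG^2}$. This category has a t-structure whose heart consists of the $G^2$-equivariant modules over the ordinary tensor product $B=A\otimes_SA$. The external tensor product defines a symmetric monoidal functor
\[
j:\TTT\otimes\TTT\to\DDD.
\]
Let $j_*$ be its right adjoint. It is exact, but it need not preserve sums.

\begin{Lemma}\label{Le:ff}
The functor $j$ is fully faithful on compact objects.
\end{Lemma}

\begin{proof}
By duality it suffices to show that for $X,Y\in\KKK$ the map
\[
R\Gamma(G,X)\otimes_SR\Gamma(G,Y)\to R\Gamma(G^2,X\otimes_SY)
\]
is an equivalence. Compute both sides using a resolution of $\ZZ$ by finite free $\ZZ G$-modules. If this resolution is cut off after $t$ terms, the map becomes an equivalence. Since $X$ and $Y$ are bounded and $S$ has finite global dimension, cutting off does not change the cohomology of either side in a given degree once $t$ is large.
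\end{proof}

A \emph{geometric point} $z$ of $B$ is a homomorphism to an algebraically closed field $\Omega$, or equivalently a pair of homomorphisms $a,b:A\to\Omega$ which agree on $S$. Its stabiliser in $G^2$ is $G_z=G_a\times G_b$. We have a symmetric monoidal functor $z^*:\DDD\to D(\Omega G_z)$. Its right adjoint $z_*$ is restriction of scalars followed by coinduction from $G_z$ to $G^2$.

\begin{Prop}\label{Pr:generation}
The objects $j_*z_*U$, for geometric points $z$ of $B$ and $\Omega G_z$-modules $U$, generate $\TTT\otimes\TTT$ as a localising ideal.
\end{Prop}

\begin{proof}
The noetherian ring $O=A^G\otimes_SA^G$ acts on the unit of $\TTT\otimes\TTT$, and $B$ is finite over $O$. For $\Fr\in\Spec(O)$ let $K(\Fr)$ be the localisation at $\Fr$ of the Koszul object of the unit on a finite set of generators of $\Fr$. By the local-global principle \cite[\S3 and Thm.~7.2]{BIK:Strat}, the objects $K(\Fr)$ generate $\TTT\otimes\TTT$ as a localising ideal.

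By Lemma \ref{Le:ff}, the map $Z\to j_*jZ$ is an equivalence for compact $Z$. The same holds for the localisation $Z_\Fr$. Indeed, this can be tested on maps from compact objects, and the cohomology of $G^2$ with coefficients in a bounded complex commutes with localisation. Thus $K(\Fr)\cong j_*jK(\Fr)$.

The complex $jK(\Fr)$ is bounded because $S$ has finite global dimension. Its cohomology modules are equivariant modules over the artinian ring $B_\Fr/\Fr^tB_\Fr$ for some $t$. We filter them by the powers of the nilradical, and decompose the reduced quotient ring according to the $G^2$-orbits of its factors. It follows that $jK(\Fr)$ is a finite extension of shifts of equivariant modules $N$, each over a $B$-algebra $B'$ which is a finite product of fields permuted transitively by $G^2$.

For such an $N$ let $\kappa=(B')^{G^2}$ and choose $z:B'\to\Omega$ with $\Omega$ algebraically closed. Then $N$ is an equivariant direct summand of $N\otimes_\kappa\Omega$. By \eqref{Eq:Galois} the latter is $z_*U$, where $U$ is its component at $z$. Hence $K(\Fr)$ lies in the thick subcategory generated by the objects $j_*z_*U$.
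\end{proof}

\subsection*{Verification of the condition}

\begin{Thm}\label{Th:diag}
The category $\TTT_{A,G}$ satisfies the diagonal condition.
\end{Thm}

\begin{proof}
By Proposition \ref{Pr:generation} it suffices to show that $Q\otimes j_*z_*U\in\langle\delta\rangle$ for all $z=(a,b)$ and $U$. Since $Q$ is dualisable, $Q_z=z^*jQ$ lies in $D^b(\rep G_z)$, and
\begin{equation}\label{Eq:proj}
Q\otimes j_*z_*U\cong j_*z_*(Q_z\otimes U).
\end{equation}
By Lemma \ref{Le:Q} the classes $a^*\zeta_i\otimes1-1\otimes b^*\zeta_i$ act nilpotently on $Q_z$.

Suppose that $a$ and $b$ are not conjugate under $G$. Then they have different restrictions to $A^G$. The $S$-algebra $A^G=R^0$ is generated by the $\zeta_i$ of degree zero, so one of the above classes is a nonzero element of $\Omega$. Hence $Q_z=0$.

In the remaining case we can assume that $a=b$, because the essential image of $z_*$ depends only on the $G^2$-orbit of $z$. Let $\Res$ and $\Coind$ denote restriction and coinduction for the diagonal subgroup $G_a\subseteq G_z$. By Lemmas \ref{Le:radicial} and \ref{Le:groups}, Proposition \ref{Pr:field} applies to $\rep(G_a)$ and $Q_z$. So $Q_z$ lies in the thick ideal generated by $\Coind(\Omega)$. Since $\Coind(\Omega)\otimes-\cong\Coind\Res$, the object \eqref{Eq:proj} lies in the thick subcategory generated by the image of $j_*z_*\Coind$.

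The symmetric monoidal functors $\Res\circ z^*\circ j$ and $a^*\circ m$ on $\TTT\otimes\TTT$ are equivalent, because both restrict to $a^*$ on each factor. Passing to right adjoints, we see that $j_*z_*\Coind$ factors through $m_*$. Its image therefore lies in $\langle\delta\rangle$ by Lemma \ref{Le:delta}.
\end{proof}

\section{Proof of the main results}\label{Se:conclusion}

To replace $P$ by $R$ we apply Theorem \ref{Th:corr} a second time.

\begin{Lemma}\label{Le:R}
Let $R=P/I$ be as in section \ref{Se:corr}. The category $D(R)$, with $W=R$, satisfies Assumption \ref{As:finite} and the diagonal condition.
\end{Lemma}

\begin{proof}
The first assertion is clear. We have $D(R)\otimes D(R)=D(R\otimes^L_SR)$ and $Q=R\otimes^L_PR$. Compute these tensor products in complexes of graded modules. Since $P$ has finite global dimension, $Q$ is a finite extension of shifts of the graded modules $\operatorname{Tor}^P_i(R,R)$. The ring $R\otimes_SR$ acts on these modules through $R\otimes_PR=R$. So they lie in the image of $m_*$, and thus in $\langle\delta\rangle$ by Lemma \ref{Le:delta}.
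\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
By Theorem \ref{Th:diag} and Lemma \ref{Le:R}, Theorem \ref{Th:corr} applies to both $\TTT_{A,G}$ and $D(R)$, with the same $P$ and $I$. We compose the resulting bijections. Every thick subcategory of $D(R)\otimes\LLL$ is a submodule, because $\Perf(R)$ is generated by its unit.
\end{proof}

For $\LLL=D(S)$, the localising and the colocalising subcategories of $D(R)$ correspond to the subsets of $\Spec^h(R)$ by Theorem \ref{Th:Neeman} and \cite[Thm.~10.3]{BIK:Coloc}. The ideal generated by $M\in\KKK$ corresponds to the union of the supports of $H^*\Gamma(X\otimes M)$ for $X\in\KKK$. This is the cohomological support of $M$, because all these groups are modules over $H^*\Gamma(M^\vee\otimes M)$. So we recover the usual form of the classification.

\begin{proof}[Proof of Corollary \ref{Co:Spc}]
The functors $\Phi$ and $\Psi$ commute with tensoring by objects of $\LLL$. Hence the bijection of Theorem \ref{Th:main}(1) restricts to an isomorphism between the lattices of thick tensor ideals. In a rigid tensor triangulated category all thick ideals are radical, and their lattice is the lattice of open subsets of the Hochster dual of the spectrum \cite{Balmer,BKS}. It therefore determines the spectrum.
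\end{proof}

\begin{proof}[Proof of Corollary \ref{Co:points}]
We view $\Spec^h(R)$ as a subset of $\Spec^h(P)$. By Theorem \ref{Th:corr} we have to classify the localising subcategories $\NNN$ of $I$-torsion objects in $D(P)\otimes\LLL$. Let $\NNN_\Fp\subseteq D(\kappa(\Fp))\otimes\LLL$ be the localising subcategory generated by $\kappa(\Fp)\otimes_P\NNN$. By Theorem \ref{Th:Neeman}, the modules $\kappa(\Fp)$ for $\Fp\in\Spec^h(R)$ generate the same localising subcategory of $D(P)$ as $C$. Hence $\NNN$ is generated by the restrictions of scalars of the $\NNN_\Fp$.

Conversely, let a family $(\NNN_\Fp)$ be given, and let $\NNN$ be generated by its restrictions of scalars. We have to show that $\NNN$ gives back the family. For $\Fq\ne\Fp$ we have $\kappa(\Fq)\otimes^L_P\kappa(\Fp)=0$. So it suffices to show that $\kappa=\kappa(\Fp)$ and $\kappa\otimes^L_P\kappa$ generate the same localising subcategory of $D(\kappa\otimes^L_S\kappa)$. As in Lemma \ref{Le:R}, the second is a finite extension of shifts of $\kappa$. The first is a module over the algebra $\kappa\otimes^L_P\kappa$, so it lies in the localising subcategory generated by that algebra.
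\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:finite}]
Assumption \ref{As:finite} holds by finite generation. The diagonal condition holds by Lemma \ref{Le:Q} and Proposition \ref{Pr:field}, applied to generators of $H^{\ev}(\CCC)$. The proofs of Theorem \ref{Th:main} and Corollary \ref{Co:points} use nothing else about $\TTT$. The last assertion is Lemma \ref{Le:groups} for $G$ and $G\times G$.
\end{proof}

\section{The stable category}\label{Se:stable}

Let $A$ and $G$ be as in Theorem \ref{Th:main}. The perfect complexes of $AG$-modules form a tensor ideal of $\KKK_{A,G}$ by \cite[\S12]{Lau}. Let $\SSS_{A,G}$ be the quotient of $\TTT_{A,G}$ by the localising ideal which they generate. If $A=k$ is a field with trivial action, this is the stable category of all $kG$-modules.

\begin{Cor}
For every $S$-category $\LLL$, the localising submodules of $\SSS_{A,G}\otimes\LLL$ correspond bijectively to the families $(\NNN_\Fp)_{\Fp\in\Proj(R)}$ of localising subcategories $\NNN_\Fp\subseteq D(\kappa(\Fp))\otimes\LLL$.
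\end{Cor}

\begin{proof}
The category $\SSS_{A,G}\otimes\LLL$ is the quotient of $\TTT_{A,G}\otimes\LLL$ by the localising subcategory $\MMM_0$ generated by the objects $AG\boxtimes L$, which is a submodule. So its localising submodules correspond to those of $\TTT_{A,G}\otimes\LLL$ which contain $\MMM_0$. Under Corollary \ref{Co:points}, the component of $\MMM_0$ at $\Fp$ is generated by the objects $(\kappa(\Fp)\otimes_P\Phi(AG))\boxtimes L$.

The cohomology of $\Phi(AG)$ is $H^*(G,AG)\cong A$, a finite faithful $A^G$-module in degree zero. Its support is the complement of $\Proj(R)$ in $\Spec^h(R)$. Hence the component of $\MMM_0$ is zero for $\Fp\in\Proj(R)$, and it is all of $D(\kappa(\Fp))\otimes\LLL$ otherwise. The corollary follows.
\end{proof}

\begin{thebibliography}{BBIKP}

\bibitem[AS]{AS} B.~Antieau, G.~Stevenson, Derived categories of representations of small categories over commutative noetherian rings, Pacific J. Math. 283 (2016).

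\bibitem[ABIM]{ABIM} L.~Avramov, R.-O.~Buchweitz, S.~Iyengar, C.~Miller, Homology of perfect complexes, Adv. Math. 223 (2010).

\bibitem[Bal]{Balmer} P.~Balmer, The spectrum of prime ideals in tensor triangulated categories, J. Reine Angew. Math. 588 (2005).

\bibitem[Bar]{Barthel} T.~Barthel, Stratifying integral representations of finite groups, arXiv:2109.08135.

\bibitem[BBIKP]{BBIKP} T.~Barthel, D.~Benson, S.~Iyengar, H.~Krause, J.~Pevtsova, Lattices over finite group schemes and stratification, arXiv:2307.16271.

\bibitem[BCR]{BCR} D.~Benson, J.~Carlson, J.~Rickard, Thick subcategories of the stable module category, Fund. Math. 153 (1997).

\bibitem[BIK1]{BIK:Groups} D.~Benson, S.~Iyengar, H.~Krause, Stratifying modular representations of finite groups, Ann. of Math. 174 (2011).

\bibitem[BIK2]{BIK:Strat} D.~Benson, S.~Iyengar, H.~Krause, Stratifying triangulated categories, J. Topol. 4 (2011).

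\bibitem[BIK3]{BIK:Coloc} D.~Benson, S.~Iyengar, H.~Krause, Colocalizing subcategories and cosupport, J. Reine Angew. Math. 673 (2012).

\bibitem[BIKP1]{BIKP:Strat} D.~Benson, S.~Iyengar, H.~Krause, J.~Pevtsova, Stratification for module categories of finite group schemes, J. Amer. Math. Soc. 31 (2018).

\bibitem[BIKP2]{BIKP:Fibre} D.~Benson, S.~Iyengar, H.~Krause, J.~Pevtsova, Fibrewise stratification of group representations, Ann. Represent. Theory 1 (2024).

\bibitem[BFN]{BFN} D.~Ben-Zvi, J.~Francis, D.~Nadler, Integral transforms and Drinfeld centers in derived algebraic geometry, J. Amer. Math. Soc. 23 (2010).

\bibitem[BKS]{BKS} A.~Buan, H.~Krause, \O.~Solberg, Support varieties: an ideal approach, Homology Homotopy Appl. 9 (2007).

\bibitem[CI]{CI} J.~Carlson, S.~Iyengar, Thick subcategories of the bounded derived category of a finite group, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[FP]{FP} E.~Friedlander, J.~Pevtsova, $\Pi$-supports for modules for finite group schemes, Duke Math. J. 139 (2007).

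\bibitem[FS]{FS} E.~Friedlander, A.~Suslin, Cohomology of finite group schemes over a field, Invent. Math. 127 (1997).

\bibitem[La1]{Lau} E.~Lau, The Balmer spectrum of certain Deligne--Mumford stacks, Compositio Math. 159 (2023).

\bibitem[La2]{Lau2} E.~Lau, Perfect complexes on finite flat affine groupoids, arXiv:2602.19269.

\bibitem[Lu]{Lurie} J.~Lurie, Higher Algebra, 2017.

\bibitem[NVY]{NVY} D.~Nakano, K.~Vashaw, M.~Yakimov, On the spectrum and support theory of a finite tensor category, Math. Ann. 390 (2024).

\bibitem[Ne]{Neeman} A.~Neeman, The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\end{thebibliography}

\end{document}
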